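\documentclass[10pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bin}{\mathrm{Bin}}

\title{\Large\bf The Erd\H{o}s matching problem for cliques in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum number of $t$-cliques in an $n$-vertex $r$-uniform hypergraph without $s+1$ disjoint edges, for all $t\ge 4r/3$, all $n\ge r(s+1)$ and all $s\ge s_0(r)$. For some $a\in\{1,\dots,r\}$, the maximum is attained by the family of $r$-sets with at least $a$ vertices in a fixed set of size $a(s+1)-1$. For $r=3$ this covers every $t>r$. For $r<t<4r/3$ we prove the same formula when $n\ge(r+1)s$.

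In the proof we distribute the cliques over boards made of $t$ edges of a maximum matching, a device used by Hou, Hu and Liu, and we bound every board through one optimization problem in $t+1$ real variables. A compensation inequality then gives the exact result.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} on $[n]$ is a family $\F\subseteq\binom{[n]}r$. Its \emph{matching number} $\nu(\F)$ is the largest number of pairwise disjoint edges. A \emph{$t$-clique} of $\F$ is a $t$-set all of whose $r$-subsets are edges, and $\K_t(\F)$ denotes the family of $t$-cliques. Define
\[
\ex_r(n,s,t):=\max\Bigl\{|\K_t(\F)|:\F\subseteq\tbinom{[n]}r,\ \nu(\F)\le s\Bigr\}.
\]
This is the generalized Tur\'an number, in the sense of Alon and Shikhelman~\cite{AS}, of cliques against a matching.

There are $r$ natural constructions. For $a\in[r]$, put $N_a:=a(s+1)-1$ and
\[
\A_a:=\Bigl\{g\in\tbinom{[n]}r:|g\cap[N_a]|\ge a\Bigr\}.
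\]
Each has matching number at most $s$. The $t$-cliques of $\A_a$ form the family $\C_a$ of $t$-sets with at least $t-r+a$ vertices in $[N_a]$, whose size is
\[
c_a=c_a(n,s,t):=\sum_{j=t-r+a}^{t}\binom{N_a}{j}\binom{n-N_a}{t-j}.
\]

\begin{problem}\label{prob}
Determine $\ex_r(n,s,t)$ for $t>r$ and $n\ge r(s+1)$.
\end{problem}

The case $t=r$ is the subject of the Erd\H{o}s Matching Conjecture~\cite{E}, which predicts that the cover $\A_1$ or the clique $\A_r$ is extremal. It holds for $r=2$~\cite{EG} and $r=3$~\cite{LM,F3,FRR}. For general $r$, the cover side was treated in~\cite{F13,FK} and the clique side in~\cite{F17,KK}. In 2026, Hou, Hu and Liu~\cite{HHL} proved it for $r=4$ and $s\ge6004$. Cao, Liu and Zhang~\cite{CLZ} proved it for $n\ge(r+1)s$ and $s\ge s_0(r)$, and Chi, Sun and Wang~\cite{CSW} then did so for all $n$ and $s\ge s_0(r)$.

Less is known for $t>r$. Wang~\cite{W} solved Problem~\ref{prob} for graphs. Liu and Wang~\cite{LW} studied it for hypergraphs and showed that $\A_a$ with $a=\lfloor(t-r)/s\rfloor+1$ is extremal once $n$ is large enough in terms of the other parameters. By the Kruskal--Katona theorem, $\A_r$ is extremal whenever it is extremal for the number of edges. Between these two regimes other constructions take over, and to our knowledge the transitions had not been determined for any $r\ge3$. Our main result is the following.

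\begin{theorem}\label{thm:main}
For every $r\ge3$ there is $s_0=s_0(r)$ with the following property. Let $s\ge s_0$, $t>r$ and $n\ge r(s+1)$. If $t\ge4r/3$ or $n\ge(r+1)s$, then
\[
\ex_r(n,s,t)=\max_{1\le a\le r}c_a(n,s,t).
\]
\end{theorem}

The threshold $s_0$ does not depend on $t$ or $n$. For $r=3$ the theorem therefore answers Problem~\ref{prob} completely for all large $s$. The intermediate constructions are needed already for tetrahedra in $3$-graphs. Comparing leading terms, the extremal construction there changes from $\A_3$ to $\A_2$ at $n\sim\frac{129}{32}s$, and from $\A_2$ to $\A_1$ at $n\sim\frac{20+\sqrt{94}}{6}s$.

One range is not settled here. When $r<t<4r/3$, we do not determine $\ex_r(n,s,t)$ for $n<(r+1)s$, beyond the part that follows from~\cite{CSW} and the Kruskal--Katona theorem. For $r=4$ this concerns only $t=5$. Our $s_0$ comes from compactness and is not explicit.

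We borrow the columns and boards of~\cite{HHL}, which builds on~\cite{FRR,F17}. The edges of a maximum matching serve as columns, the global count is written as an average over boards with a fixed number of columns, and each board is compared with the boards of the candidate constructions. Section~\ref{sec:criterion} reduces Theorem~\ref{thm:main} to two inputs:
\begin{enumerate}[label=(\roman*)]
\item a local inequality on boards with $t$ columns, together with its equality case; and
\item a compensation inequality, by which a stable family close to $\A_a$ loses more cliques inside $\C_a$ than it gains outside.
\end{enumerate}
We prove (i) in Section~\ref{sec:board} and (ii) in Section~\ref{sec:comp}. In Section~\ref{sec:final}, the range $n<(r+1)s$ is reduced to the single value $n=(r+1)s$.

Our boards are handled for all $r$ and $t$ by an analytic argument, whereas~\cite{HHL} uses computer certificates. We label the vertices by a fractional cover, as in~\cite{AFHRRS}, and apply the theorem of Vlassis and Thomas~\cite{VT}, which proved a conjecture of Gaffke~\cite{G}. That theorem and weak limits of fractional covers were used for $t=r$ in~\cite{CLZ}. We solve the resulting optimization problem by varying the coefficients of a sum of exponential variables, an approach that goes back to~\cite{BDHP,SB}.

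\section{A finite-board criterion for cliques}\label{sec:criterion}

Fix $r\ge3$ and write
\[
\sigma:=s+1,\qquad m:=t-r\ge1,\qquad M:=\max_a c_a .
\]
We always assume that $n\ge r\sigma$ and that $s$ is large in terms of $r$. We also assume $t<r\sigma$, since otherwise both sides in Theorem~\ref{thm:main} vanish. Thus $M>0$. Implied constants depend only on $r$, unless $t$ is declared fixed.

\subsection{Stable families and anchors}

The elements of an $r$-set $g$ are written $g_1<\dots<g_r$, and $g'\preceq g$ means that $g'_i\le g_i$ for all $i$. A family $\F$ is \emph{stable} if $g'\preceq g\in\F$ implies $g'\in\F$.

Shifting does not increase the matching number, and the shadow of a shifted family lies in the shift of its shadow~\cite{F87}. Applying the second fact to $\K_t(\F)$ shows that shifting does not decrease the number of cliques (see also~\cite{LW}). If a stable family has matching number below $s$, we may add a $\preceq$-minimal missing set. So there is a stable $\F$ with $\nu(\F)=s$ and $|\K_t(\F)|=\ex_r(n,s,t)\ge M$. We call such a family \emph{extremal}.

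For a $t$-set $T$, let $g(T)$ consist of its $r$ largest elements. Then $T\in\C_a$ if and only if $g(T)_a\le N_a$. The next lemma is the clique form of an observation of Frankl~\cite{F87}.

\begin{lemma}\label{lem:union}
If $\F$ is stable and $\nu(\F)\le s$, then $\K_t(\F)\subseteq\C_1\cup\dots\cup\C_r$.
\end{lemma}

\begin{proof}
Otherwise some edge $g$ has $g_a\ge a\sigma$ for all $a$. The disjoint sets $\{i,\sigma+i,\dots,(r-1)\sigma+i\}$, $i\in[\sigma]$, are then edges by stability.
\end{proof}

We use two estimates repeatedly. First, $\binom uj\le(u/v)^j\binom vj$ for $u\le v$. Second, for $a<r$,
\begin{equation}\label{eq:next}
\binom{N_{a+1}}{m+a+1}n^{r-a-1}=O(c_{a+1})=O(M),
\end{equation}
because $n-N_{a+1}\ge n/r$ when $a+1<r$.

Given $\delta\in(0,1/2)$, put $p_a:=N_a-\lfloor\delta\sigma\rfloor$. We call $\F$ \emph{anchored} if there are $a\in[r]$ and an edge $g$, the \emph{anchor}, such that
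\[
c_a\ge M/r,\qquad g_1\ge p_a,\qquad g_{a+1}>r\sigma .
\]
The last condition is omitted when $a=r$. The following is input (ii).

\begin{theorem}\label{thm:comp}
There are $\delta=\delta(r)\in(0,1/2)$ and $s_1(r)$ such that, for $s\ge s_1$, every stable anchored $\F$ with $\nu(\F)\le s$ satisfies $|\K_t(\F)|\le M$.
\end{theorem}

Fix this $\delta$. It remains to find anchors, and in two regimes direct counting suffices.

\begin{lemma}\label{lem:easy}
\begin{enumerate}[label=(\alph*)]
\item There is $m_0(r)$ such that every extremal family with $m\ge m_0$ is anchored.
\item If $t$ is fixed, $s\to\infty$ and $s/n\to0$, then extremal families are eventually anchored.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:union}, some $\C_a$ contains at least $M/r$ cliques. In particular $c_a\ge M/r$ and $m+a\le N_a$. We count the $T\in\C_a$ for which $g(T)$ is not an anchor.

If $g(T)_1<p_a$, then $T$ has $m+1$ elements in $[p_a-1]$. Condition on $|T\cap[N_a]|$ and use $(p_a-1)/N_a\le1-\delta/r$. The number of such $T\in\C_a$ is at most
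\[
\binom t{m+1}(1-\delta/r)^{m+1}c_a\le t^{r-1}(1-\delta/r)^{m+1}M .
\]
If $a<r$, at most $\binom{N_a}{m+a}r\sigma\, n^{r-a-1}$ members of $\C_a$ have $g(T)_{a+1}\le r\sigma$. Since $N_{a+1}-m-a\ge\sigma$ and $N_a/N_{a+1}\le1-1/r$,
\[
\binom{N_a}{m+a}\le(1-1/r)^{m}\,\frac t\sigma\binom{N_{a+1}}{m+a+1}.
\]
By \eqref{eq:next}, this second count is $O(t(1-1/r)^mM)$. For large $m$ both counts are less than $M/(2r)$, so some clique $T$ gives an anchor.

(b) Here $c_1=\Theta(s^{m+1}n^{r-1})$, while $c_a=O(s^{m+a}n^{r-a})=o(c_1)$ for $a\ge2$. So $M=c_1$, and by Lemma~\ref{lem:union} all but $o(c_1)$ members of $\C_1$ are cliques. There are $\Omega(c_1)$ sets with $m+1$ vertices in $[p_1,N_1]$ and $r-1$ vertices in $(r\sigma,n]$. One of them is a clique, and it gives an anchor.
\end{proof}

\subsection{Columns, traces and the local board}

Fix $t$ and a real number $0<x\le1/(r+1)$, which stands for $s/n$. For $y\in[0,\infty)^t$, let $\Lambda(y)$ be the sum of the $r$ smallest coordinates of $y$.

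A \emph{column} is a vector $\xi$ in the simplex $\Delta:=\{\xi\in[0,1]^r:\sum_j\xi_j=1\}$, viewed as $r$ vertices with labels $\xi_j$. A \emph{board} is a $t$-tuple of columns. A \emph{trace} $H$ on a board selects at most one vertex from each column. The vector $y(H)$ lists the selected labels, with $0$ for each column that is skipped. The trace is \emph{present} if $\Lambda(y(H))\ge1$, and its \emph{weight} is $x^{|H|}(1-rx)^{t-|H|}$.

Let $W(\xi^1,\dots,\xi^t)$ be the total weight of the present traces. Equivalently, $W=\PP(\Lambda(X_1,\dots,X_t)\ge1)$, where the $X_i$ are independent and $X_i$ has law
\[
\mu_{\xi^i}:=(1-rx)\delta_0+x\sum_{j=1}^r\delta_{\xi^i_j}.
\]
Here $\delta_u$ is the point mass at $u$. Each of these laws has mean $x$.

The construction $\A_a$ corresponds to columns with $a$ labels equal to $1/a$. Their law is $\pi_a:=(1-ax)\delta_0+ax\,\delta_{1/a}$, and a board of such columns has value
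\[
\alpha_a(x):=\PP\bigl(\Bin(t,ax)\ge m+a\bigr).
\]
Note that $c_a/\binom nt\to\alpha_a(x)$ when $s\to\infty$ and $s/n\to x$. Put $\alpha:=\max_a\alpha_a(x)$. The following is input (i).

\begin{theorem}\label{thm:board}
Every board satisfies $W\le\alpha$. Moreover, let $\Xi$ be a probability measure on $\Delta$ with $\int W\,d\Xi^{\otimes t}\ge\alpha$. Then there is $a\in[r]$ with $\alpha_a(x)=\alpha$ such that $\mu_\xi=\pi_a$ for every $\xi$ in the support of $\Xi$.
\end{theorem}

The labels of an actual family come from the next lemma.

\begin{lemma}\label{lem:cover}
If $\F$ is stable and $\nu(\F)\le s$, then there is $w:[n]\to[0,1]$ such that $w(g):=\sum_{v\in g}w(v)\ge1$ for all $g\in\F$, and $w([n])\le s+O(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $b=\lceil\sqrt n\rceil$. Split $[n]$ into consecutive intervals $I_0,\dots,I_\ell$, all of size $b$ except that $I_\ell$ may be shorter. Then $\ell\le\sqrt n$.

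The \emph{profile} of an edge $g$ disjoint from $I_0$ is the vector $\rho$ with $\rho_i=|g\cap I_{i+1}|$ for $0\le i<\ell$. By stability, every $r$-set with $\rho_i$ vertices in $I_i$ for each $i$ is an edge. Consider the linear program
\[
\text{maximize }\sum_\rho\lambda_\rho\quad\text{subject to}\quad\lambda\ge0,\quad\sum_\rho\lambda_\rho\rho_i\le b\quad(0\le i<\ell),
\]
where $\rho$ ranges over the profiles. An optimal vertex has at most $\ell$ nonzero coordinates, and rounding them down gives a matching in $\F$. So the optimum is at most $s+\ell$.

By duality there are $y_i\ge0$ with $b\sum_i y_i\le s+\ell$ and $\sum_i\rho_iy_i\ge1$ for every profile. Take $w=1$ on $I_0$ and $w=\min\{y_i,1\}$ on $I_{i+1}$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Fix $t$, and consider a sequence of extremal families with $s\to\infty$, $n\ge(r+1)s$ and $s/n\to x>0$. Then infinitely many of them are anchored.
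\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion} assuming Theorem~\ref{thm:board}]
For each family take a matching $E_1,\dots,E_s$ and the function $w$ of Lemma~\ref{lem:cover}. Let $R$ be the set of vertices outside the matching. Since $w(E_i)\ge1$ for all $i$,
\begin{equation}\label{eq:slack}
\sum_{i=1}^s|w(E_i)-1|+w(R)=O(\sqrt n)=o(s).
\end{equation}
Let $\Xi_n$ be the law of the vector of labels on a uniformly random $E_i$, and let $\mu_n$ be the law of the label of a uniformly random vertex. Pass to a subsequence along which $\Xi_n$ converges weakly to some $\Xi$. By \eqref{eq:slack}, $\Xi$ is supported on $\Delta$, and $\mu_n$ converges weakly to $\mu:=\int\mu_\xi\,d\Xi(\xi)$.

The labels on a clique satisfy $\Lambda\ge1$, and this is a closed condition. Hence
\[
\alpha\le\limsup\frac{t!\,|\K_t(\F)|}{n^t}\le\limsup\mu_n^{\otimes t}(\Lambda\ge1)\le\mu^{\otimes t}(\Lambda\ge1)=\int W\,d\Xi^{\otimes t}.
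\]
The last equality distributes the count over the boards. Theorem~\ref{thm:board} now gives $\mu=\pi_a$ for some $a$ with $\alpha_a(x)=\alpha$. In particular, $c_a=(1-o(1))M$.

Let $S=\{v:|w(v)-1/a|<r^{-2}\}$ and $S'=\{v:w(v)<r^{-2}\}$. Then $|S|=as+o(s)$, and $S\cup S'$ contains all but $o(n)$ vertices. An $r$-subset of $S\cup S'$ with fewer than $a$ vertices in $S$ has total label less than $(a-1)/a+1/r\le1$, so it is not an edge. Thus all but $o(n^t)$ cliques lie in
\[
\mathcal D:=\Bigl\{T\in\tbinom{[n]}t:|T\cap S|\ge m+a\Bigr\}.
\]
Since $|\mathcal D|=M+o(n^t)$ and $\F$ has at least $M$ cliques, all but $o(n^t)$ members of $\mathcal D$ are cliques.

Both $S\cap[p_a,n]$ and $(r\sigma,n]$ have $\Omega(n)$ elements. So some clique consists of $m+a$ vertices of the first set and $r-a$ further vertices of the second. Any $a$ of the former, together with the latter, form an anchor.
\end{proof}

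\section{The local board inequality}\label{sec:board}

In this section we prove Theorem~\ref{thm:board}. Let $Y_1,Y_2,\dots$ be independent exponential variables of mean $1$. For a finite real vector $z$, put
\[
G(z):=\PP\Bigl(\sum_jz_jY_j\le0\Bigr).
\]
We use the following result, stated in the form given by equation~(1) and Theorem~1 of~\cite{VT}.

\begin{theorem}[Vlassis and Thomas~\cite{VT}]\label{thm:VT}
For $y\in[0,\infty)^t$, let $K(y):=G(y_1-1,\dots,y_t-1,-1)$. If $X_1,\dots,X_t$ are independent and nonnegative, with means at most $1$, then $\PP(K(X)\le\gamma)\le\gamma$ for all $\gamma\in[0,1]$.
\end{theorem}

Define $\omega\in\mathbb R^{t+1}$ by
\[
\omega:=(\underbrace{0,\dots,0}_{m},\underbrace{x,\dots,x}_{r},1-rx).
\]
Its coordinates sum to $1$. They are nondecreasing because $x\le1/(r+1)$. The finite optimization behind the board inequality is the following.

\begin{theorem}\label{thm:opt}
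Let $z\in\mathbb R^{t+1}$ be nonzero and nonincreasing, with $\omega\cdot z\ge0$. Then $G(z)\le\alpha$. If equality holds, then $\omega\cdot z=0$ and $z$ takes exactly two values, the larger one $m+a$ times for some $a$ with $\alpha_a(x)=\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:board} assuming Theorem~\ref{thm:opt}]
Let $X_1,\dots,X_t$ be independent, nonnegative and finitely supported, each with mean $x$. Let $y$ be a possible value of $X$ with $\Lambda(y)\ge1$. Let $z$ be the nonincreasing rearrangement of $(y_1-x,\dots,y_t-x,-x)$. Then
\[
\omega\cdot z=x(\Lambda(y)-1)\ge0,\qquad K(y/x)=G(z)\le\alpha .
\]
Apply Theorem~\ref{thm:VT} to $X/x$, with $\gamma$ the largest of these values $K(y/x)$. This gives
\begin{equation}\label{eq:indep}
\PP(\Lambda(X)\ge1)\le\alpha,
\end{equation}
and in particular $W\le\alpha$. If equality holds in \eqref{eq:indep}, then some $y$ attains equality in Theorem~\ref{thm:opt}. That $y$ has $m+a$ coordinates equal to $1/a$ and all others zero, where $\alpha_a(x)=\alpha$.

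Next suppose that $X_1,\dots,X_{t-1}$ have law $\pi_a$, and let $J$ count the nonzero ones among them. If $J\ge m+a$, then $\Lambda(X)\ge1$. If $J\le m+a-2$, then $\Lambda(X)\le(a-1)/a$, because $m\ge1$ and so the largest coordinate is discarded. If $J=m+a-1$, which has positive probability, then $\Lambda(X)\ge1$ exactly when $X_t\ge1/a$. By Markov's inequality and its equality case,
\begin{equation}\label{eq:one}
\PP(\Lambda(X)\ge1)=\alpha_a(x)\quad\text{only if $X_t$ has law $\pi_a$.}
\end{equation}

Now let $\Xi$ be as in the theorem. The function $W$ is upper semicontinuous, so the set $\{W\ge\alpha\}$ is closed. It has full measure, and hence $W=\alpha$ on $(\operatorname{supp}\Xi)^t$.

Take $\xi\in\operatorname{supp}\Xi$. Since $W(\xi,\dots,\xi)=\alpha$, the law $\mu_\xi$ has an atom at $1/a$ for some $a$ with $\alpha_a(x)=\alpha$. It also has an atom at $0$. So $\mu_\xi=\varepsilon\pi_a+(1-\varepsilon)\mu'$, where $0<\varepsilon<1$ and $\mu'$ is a finitely supported law of mean $x$.

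Expand $\mu_\xi^{\otimes t}$ into $2^t$ product laws. Each of them must attain equality in \eqref{eq:indep}. By \eqref{eq:one}, $\mu'=\pi_a$, and so $\mu_\xi=\pi_a$. For any other $\xi'$ in the support, apply \eqref{eq:one} to the board $(\xi,\dots,\xi,\xi')$.
\end{proof}

\subsection{Densities of weighted exponential sums}

Let $z$ be a vector with entries of both signs, and let $f_z$ be the density of $\sum_jz_jY_j$. We write $f_{z,b}$, $f_{z,b,c}$ and so on when further entries are appended to $z$. The density $f_z$ is positive, and its Fourier transform is $\prod_j(1+iuz_j)^{-1}$. So $f_z$ is of class $C^{k-2}$ when $z$ has $k$ nonzero entries. Writing $\partial$ for differentiation, we read off from the Fourier transform that
\begin{equation}\label{eq:D}
(1+b\partial)f_{z,b}=f_z,\qquad uf_z(u)=\sum_jz_jf_{z,z_j}(u).
\end{equation}

Each $f=f_z$ is a P\'olya frequency function~\cite{S,K}. This means that $\det[f(u_i-v_j)]\ge0$ for all increasing sequences $(u_i)$ and $(v_j)$ of the same length. In particular $f$ is log-concave. Letting the points coalesce in the determinants of orders two and three gives
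\begin{equation}\label{eq:PF}
(f')^2-ff''\ge0\quad\text{if }f\in C^2,\qquad\det\bigl[f^{(i+j)}\bigr]_{i,j=0}^2\le0\quad\text{if }f\in C^4 .
\end{equation}

From now on $z$ has at least three nonzero entries. Put
\[
h(b):=f_{z,b}(0)>0,\qquad\varphi(b):=1/h(b),
\]
and use square brackets for divided differences, with $h[b,b]=h'(b)$. By \eqref{eq:D}, we have $h[b,c]=-f'_{z,b,c}(0)$. We may differentiate the Fourier inversion formula for $G$ twice under the integral sign, since three entries stay away from zero. Thus $G$ is $C^2$ near $z$, and
\begin{equation}\label{eq:deriv}
\frac{\partial G}{\partial z_j}=-h(z_j),\qquad\frac{\partial^2G}{\partial z_i\partial z_j}=-(1+\mathbf 1_{i=j})\,h[z_i,z_j].
\end{equation}

\begin{lemma}\label{lem:convex}
The function $\varphi$ is convex on $\mathbb R$ and is not constant on any interval.
\end{lemma}

\begin{proof}
Take distinct $b_1,b_2,b_3$. Let $\gamma,\gamma',\gamma''$ be the values at $0$ of $f_{z,b_1,b_2,b_3}$ and its first two derivatives. By \eqref{eq:D},
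\[
h(b_2)=\gamma+(b_1+b_3)\gamma'+b_1b_3\gamma'',\qquad h[b_1,b_2]=-\gamma'-b_3\gamma'',\qquad h[b_2,b_3]=-\gamma'-b_1\gamma'',
\]
and hence $h[b_1,b_2,b_3]=\gamma''$. By \eqref{eq:PF},
\[
\varphi[b_1,b_2,b_3]=\frac{h[b_1,b_2]\,h[b_2,b_3]-h(b_2)\,h[b_1,b_2,b_3]}{h(b_1)h(b_2)h(b_3)}=\frac{(\gamma')^2-\gamma\gamma''}{h(b_1)h(b_2)h(b_3)}\ge0 .
\]
For $b\ne0$ we have $h(b)=|b|^{-1}\int_0^\infty f_z(-u\operatorname{sgn}b)\,e^{-u/|b|}\,du$. So $h$ is positive and analytic on each open half-line, and it tends to $0$ at $\pm\infty$. This proves the second assertion.
\end{proof}

\subsection{The three-level branch}

The next lemma excludes the only configuration that convexity alone does not.

\begin{lemma}\label{lem:three}
Suppose that $z$ takes the values $\zeta_1>\zeta_2>\zeta_3$ with multiplicities $k\ge2$, $1$ and $\ell\ge1$, where $\zeta_1>0>\zeta_3$. If $\varphi(\zeta_2)\ge\varphi(\zeta_3)$, then
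\[
Q:=2\varphi'(\zeta_2)+(1+1/\ell)\,\varphi'(\zeta_3)-2\varphi[\zeta_2,\zeta_3]>0 .
\]
\end{lemma}

\begin{proof}
\textbf{1. Tilting.} Let $F=f_{z,\zeta_2,\zeta_3}$ and $\lambda=F'(0)/F(0)$. By \eqref{eq:D},
\[
h(\zeta_2)=F(0)(1+\lambda\zeta_3),\qquad h(\zeta_3)=F(0)(1+\lambda\zeta_2).
\]
Hence $\lambda\ge0$ and $1+\lambda\zeta_3>0$. For $1+\lambda b>0$, put $\tilde b=b/(1+\lambda b)$. Apply this increasing map to every entry of $z$ to obtain $\tilde z$, and write $\tau_j=\tilde\zeta_j$.

With $C=\prod_j(1+\lambda z_j)>0$, we have $f_{\tilde z}(u)=Ce^{-\lambda u}f_z(u)$, and likewise after appending entries. So the function $\tilde\varphi$ belonging to $\tilde z$ satisfies $\varphi(b)=C(1+\lambda b)\tilde\varphi(\tilde b)$. Also $\tilde F:=f_{\tilde z,\tau_2,\tau_3}$ satisfies $\tilde F'(0)=0$. Put $F_0=\tilde F(0)$. Then $\tilde\varphi(\tau_2)=\tilde\varphi(\tau_3)=1/F_0$, and for $j=2,3$,
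\begin{equation}\label{eq:tilt}
\varphi'(\zeta_j)=C\bigl(\lambda/F_0+(1-\lambda\tau_j)\tilde\varphi'(\tau_j)\bigr),\qquad\varphi[\zeta_2,\zeta_3]=C\lambda/F_0 .
\end{equation}

\textbf{2. Two identities.} For $j=1,2,3$, let $\gamma_j=f_{\tilde z,\tau_2,\tau_3,\tau_j}$ and $\theta_j=-\gamma_j''(0)/F_0$. The relation $(1+\tau_j\partial)\gamma_j=\tilde F$ and its derivative give
\[
v_j:=\bigl(\gamma_j(0),\gamma_j'(0),\gamma_j''(0)\bigr)^{\mathsf T}=F_0\bigl(1-\tau_j^2\theta_j,\ \tau_j\theta_j,\ -\theta_j\bigr)^{\mathsf T}.
\]
The log-concave density $\tilde F$ attains its maximum at $0$. Hence $\gamma_j(0)=\mathbb E\tilde F(-\tau_jY_1)<F_0$ for $j=1,3$, and so $\theta_1,\theta_3>0$.

Apply the second identity in \eqref{eq:D} to $\tilde F$, and evaluate it and its first two derivatives at $0$. We get
\begin{equation}\label{eq:vec}
k\tau_1v_1+2\tau_2v_2+(\ell+1)\tau_3v_3=(0,F_0,0)^{\mathsf T}.
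\end{equation}
Put $\varepsilon=\tau_2-\tau_3>0$. Adding $\tau_3$ times the third coordinate of \eqref{eq:vec} to the second, and then doing the same with $\tau_2$, we obtain
\begin{equation}\label{eq:pos}
1-2\varepsilon\tau_2\theta_2=k\tau_1\theta_1(\tau_1-\tau_3)>0,\qquad1+(\ell+1)\varepsilon\tau_3\theta_3=k\tau_1\theta_1(\tau_1-\tau_2)>0 .
\end{equation}
Since $f_{\tilde z,\tau_2,\tau_2}=(1+\tau_3\partial)\gamma_2$, we have $\tilde\varphi'(\tau_2)=\varepsilon\theta_2/F_0$. In the same way, $\tilde\varphi'(\tau_3)=-\varepsilon\theta_3/F_0$. Substituting in \eqref{eq:tilt} gives
\[
\frac{F_0Q}{C}=\varepsilon\Bigl(2\theta_2-\frac{\ell+1}\ell\theta_3\Bigr)+\lambda\Bigl(1-2\varepsilon\tau_2\theta_2+\frac{1+(\ell+1)\varepsilon\tau_3\theta_3}\ell\Bigr).
\]
By \eqref{eq:pos}, it remains to prove that $2\ell\theta_2>(\ell+1)\theta_3$.

\textbf{3. A determinant.} Let $\gamma$ be the density obtained by appending $\tau_1,\tau_2,\tau_3$ to the list that defines $\tilde F$. The new list has at least six nonzero entries, so $\gamma\in C^4$. Also $\gamma_j=\prod_{i\ne j}(1+\tau_i\partial)\gamma$.

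Hence the matrix $(v_1,v_2,v_3)$ is the product of the Hankel matrix $[\gamma^{(i+j)}(0)]_{i,j=0}^2$ and the matrix with columns
\[
(1,\tau_2+\tau_3,\tau_2\tau_3)^{\mathsf T},\qquad(1,\tau_1+\tau_3,\tau_1\tau_3)^{\mathsf T},\qquad(1,\tau_1+\tau_2,\tau_1\tau_2)^{\mathsf T}.
\]
The latter has determinant $\prod_{i<j}(\tau_i-\tau_j)>0$. So $\det(v_1,v_2,v_3)\le0$ by \eqref{eq:PF}. Replacing $v_1$ by the left side of \eqref{eq:vec} multiplies this determinant by $k\tau_1>0$. Expanding along the new first column yields
\[
\theta_2\gamma_3(0)\ge\theta_3\gamma_2(0).
\]
Therefore $\theta_2>0$. Dividing by $F_0\theta_2\theta_3$ gives
\[
\frac1{\theta_2}\le\frac1{\theta_3}+\tau_2^2-\tau_3^2=\frac1{\theta_3}+\varepsilon(\tau_2+\tau_3).
\]

The second identity in \eqref{eq:D}, applied to $f_{\tilde z}$ at $0$, says that $k\tau_1/\tilde\varphi(\tau_1)+(\tau_2+\ell\tau_3)F_0=0$. Thus $\tau_2+\tau_3<(\ell-1)|\tau_3|$. By \eqref{eq:pos}, $(\ell+1)\varepsilon|\tau_3|\theta_3<1$. Consequently
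\[
\frac1{\theta_2}<\frac1{\theta_3}+(\ell-1)\varepsilon|\tau_3|\le\frac{2\ell}{(\ell+1)\theta_3},
\]
as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}

For $a\in[r]$, consider the vector with $m+a$ entries $1-ax$ followed by $r-a+1$ entries $-ax$. It satisfies $\omega\cdot z=0$, and
\begin{equation}\label{eq:two}
G(z)=\PP\Bigl(\frac{Y_1+\dots+Y_{m+a}}{Y_1+\dots+Y_{t+1}}\le ax\Bigr)=\alpha_a(x).
\end{equation}
Indeed, the ratio is distributed as the $(m+a)$th smallest of $t$ independent uniform points in $[0,1]$.

The function $G$ is scale invariant and continuous away from $0$, so it attains its maximum over the admissible vectors. Let $z$ be any maximizer. Since $G(z)>0$, we have $z_{t+1}<0$, and then $\omega\cdot z\ge0$ forces $z_{m+1}>0$. In particular $z$ has at least three nonzero entries. By \eqref{eq:deriv}, lowering an entry increases $G$. It follows that $z_1=\dots=z_{m+1}$ and $\omega\cdot z=0$. If $z$ takes two values, it is a positive multiple of a vector in \eqref{eq:two}. So it suffices to exclude the other cases.

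Suppose that $z$ takes the values $\zeta_1>\dots>\zeta_d$ with $d\ge3$. Call the set of indices with value $\zeta_i$ the $i$th \emph{block}, and let $\bar\omega_i$ be the average of $\omega$ on it. The first block contains $[m+1]$. Hence $\omega$ equals $x$ throughout the blocks $2,\dots,d-1$, and $\bar\omega_d\ge x$.

Small perturbations that are constant on blocks preserve the order of the entries. By Lagrange multipliers and \eqref{eq:deriv}, $h(\zeta_i)$ is proportional to $\bar\omega_i$. Therefore
\[
\varphi(\zeta_2)=\dots=\varphi(\zeta_{d-1})\ge\varphi(\zeta_d).
\]
If $d\ge4$, convexity makes $\varphi$ constant on $[\zeta_4,\zeta_2]$, contrary to Lemma~\ref{lem:convex}. So $d=3$. The same lemma gives $\varphi'(\zeta_2)>0$, that is, $h'(\zeta_2)<0$.

We now find $v$ with $\omega\cdot v=0$ such that $z+\eta v$ is admissible for small $\eta>0$, and along which $G$ has zero first derivative and positive second derivative. This contradicts maximality.

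Suppose first that the middle block has at least two indices. Let $v$ equal $1$ at its first index, $-1$ at its last index, and $0$ elsewhere. By \eqref{eq:deriv}, the first derivative is zero and the second is $-2h'(\zeta_2)>0$.

Otherwise the middle block is a single index. Let $\ell$ be the size of the last block. Let $v$ equal $0$ on the first block, $\varphi(\zeta_2)$ on the middle block, and $-\varphi(\zeta_3)/\ell$ on the last. Then $\omega\cdot v=0$, and the first derivative is zero. By \eqref{eq:deriv} and the identity $-h[b,c]\varphi(b)\varphi(c)=\varphi[b,c]$, the second derivative is the quantity $Q$ of Lemma~\ref{lem:three}, which is positive. \qed

\section{The compensation inequality}\label{sec:comp}

In this section we prove Theorem~\ref{thm:comp}. Let $\beta\in(0,1/4)$ be a small constant depending only on $r$, to be chosen at the end. The implied constants below do not depend on $\beta$. Put $\delta=\beta/(4r)$ and $B=\lfloor\beta\sigma\rfloor$. Let $a$ be the index of the anchor, and write $N=N_a$ and $p=p_a$.

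\subsection{A missing edge}

Let $J=a\sigma-p=\lfloor\delta\sigma\rfloor+1$. For large $s$ we have $rJ\le B<p$. For $i\in[J]$, define the $r$-set
\[
Q_i:=\bigl((i-1)(a-1),\,i(a-1)\bigr]\ \cup\ \{a\sigma+1-i\}\ \cup\ \bigl(a\sigma+(i-1)(r-a),\,a\sigma+i(r-a)\bigr],
\]
where the intervals consist of integers. These sets are pairwise disjoint and lie in $[r\sigma]$. The first part of each lies in $[B]$, and the last part lies in $[N+B]$.

\begin{lemma}\label{lem:missing}
Some $Q_i$ is not an edge of $\F$.
\end{lemma}

\begin{proof}
The sets $Q_i$ leave exactly $p-(a-1)J=a(\sigma-J)$ vertices of $[p]$ uncovered. So the uncovered vertices of $[r\sigma]$ can be split into $\sigma-J$ sets of size $r$, each with $a$ vertices in $[p]$. Each of these sets precedes the anchor in the order $\preceq$, and hence is an edge. If every $Q_i$ were also an edge, then $\nu(\F)\ge\sigma$.
\end{proof}

Call an edge $g$ \emph{firm} if $g_1>B$ and, in case $a<r$, also $g_{a+1}>N+B$. The anchor is firm. Let $P\ge p$ be the largest value of $g_a$ over all firm edges, and put $D:=N-P$.

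By stability, $Q_i$ is an edge whenever $a\sigma+1-i\le P$. So Lemma~\ref{lem:missing} shows that $0\le D\le\delta\sigma$, and that $Q_i\notin\F$ for some $i\le D+1$.

If $D=0$, then $Q_1\notin\F$. Every $r$-set $g\notin\A_a$ satisfies $Q_1\preceq g$. Hence $\F\subseteq\A_a$, and we are done.

Assume now that $D\ge1$, and put $L:=2rD$, so that $L\le\beta s$. The missing set $Q_i$ has $a-1$ elements in $[L]$, and all its elements lie in $[P+L]$. Hence
\begin{equation}\label{eq:dich}
\text{every edge $g$ has $g_1\le L$ or $g_a\le P+L$.}
\end{equation}

\subsection{Losses and gains}

We first count the $t$-sets $T$ with $g(T)_a\le P$. Let $b_j=\binom Nj\binom{n-N}{t-j}$, so that $c_a=\sum_{j\ge m+a}b_j$. If $a<r$, then $n-N\ge\sigma$, and
\[
b_{j+1}\le\frac{rN}{n-N-r}\,b_j=O(b_j)\qquad(m+a\le j<t).
\]
So for every value of $a$ we have $b_{m+a}=\Omega(c_a)=\Omega(M)$. At least a fraction $D/N$ of the sets counted by $b_{m+a}$ meet $(P,N]$, and those sets have $g(T)_a>P$. Therefore
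\begin{equation}\label{eq:loss}
\bigl|\{T:g(T)_a\le P\}\bigr|\le c_a-\Omega(MD/s).
\end{equation}

Now let $T$ be a clique with $g(T)_a>P$. The edge $g=g(T)$ is not firm. Put $I=(P,P+L]$. By \eqref{eq:dich}, one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $g_1\le L$;
\item $g_a\in I$ and $g_1\le B$;
\item $g_a\in I$, $a<r$ and $g_{a+1}\le N+B$.
\end{enumerate}

For the first two types we use the following observation. If $\C_b\neq\emptyset$ and $T$ is uniform in $\C_b$, then
\begin{equation}\label{eq:spread}
\PP(U\subseteq T)\le(t/s)^{|U|}\qquad\text{for every }U\subseteq[n].
\end{equation}
Indeed, given $|T\cap[N_b]|$, the parts of $T$ inside and outside $[N_b]$ are independent and uniform. The first takes at most $t$ out of at least $s$ vertices. The second takes at most $r-b$ out of more than $(r-b)\sigma$ vertices. Since $t\le r(m+1)$, we also have $\binom u{m+1}(t/s)^{m+1}\le(3ru/s)^{m+1}$ for every $u$.

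\textbf{Type (I).} Here $T$ has $m+1$ elements in $[L]$. By Lemma~\ref{lem:union} and \eqref{eq:spread}, the number of these cliques is at most
\[
rM(3rL/s)^{m+1}\le rM(3rL/s)^2=O(\beta MD/s).
\]
This step uses $m\ge1$.

\textbf{Type (II).} Here $T$ has $m+1$ elements in $[B]$ and a further element in $I$. In the same way, the number of these cliques is at most
\[
rM(3rB/s)^{m+1}\frac{Lt}s\le r^2M(m+1)(6r\beta)^{m+1}\frac Ls=O(\beta MD/s).
\]

\textbf{Type (III).} The $m+a+1$ smallest elements of $T$ lie in $[N+B]$. They include a vertex of $I$ and another vertex of $(P,N+B]$, an interval of size at most $2B$. So the number of these cliques is at most
\[
2BL\Bigl(\frac tN\Bigr)^2\binom{N+B}{m+a+1}n^{r-a-1}.
\]
We have $(N+B)/N_{a+1}\le1-1/(2r)$. By \eqref{eq:next}, the count is
\[
O\Bigl(t^2\bigl(1-\tfrac1{2r}\bigr)^m\beta MD/s\Bigr)=O(\beta MD/s).
\]

All three bounds are uniform in $t$ and $n$. Together with \eqref{eq:loss}, they give
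\[
|\K_t(\F)|\le c_a-\Omega(MD/s)+O(\beta MD/s).
\]
This is less than $c_a$ once $\beta$ is small enough in terms of $r$. Theorem~\ref{thm:comp} follows. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

The hypothesis $t\ge4r/3$ enters through the next lemma. It shows that the clique construction is still the best one at $n=(r+1)s$.

\begin{lemma}\label{lem:critical}
If $t\ge4r/3$ and $x=1/(r+1)$, then $\alpha_1(x)<\alpha_2(x)<\dots<\alpha_r(x)$.
\end{lemma}

\begin{proof}
Let $2\le a\le r$, and put $i=r+1-a$ and $q=m+a$. Taking complements,
\[
\alpha_a=\PP(\Bin(t,ix)\le i-1),\qquad\alpha_{a-1}=\PP(\Bin(t,(i+1)x)\le i).
\]
Let $b=\PP(\Bin(t,ix)=i)$. Integrating the derivative of $y\mapsto\PP(\Bin(t,y)\le i)$ and substituting $y=(i+v)x$ gives
\[
\frac{\alpha_a+b-\alpha_{a-1}}b=\frac{q-1}a\int_0^1\Bigl(1+\frac vi\Bigr)^i\Bigl(1-\frac va\Bigr)^{q-2}dv .
\]
Use $(1+v/i)^i\ge1+v$ and integrate by parts. With $\rho=1-1/a$, the right side is at least
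\[
1-2\rho^{q-1}+\frac aq(1-\rho^q).
\]
With $k=a-1$, this exceeds $1$ exactly when $(1+1/k)^q>1+2q/k$. By the binomial theorem, it suffices to show that
\begin{equation}\label{eq:num}
\frac{q-1}{2k}+\frac{(q-1)(q-2)}{6k^2}+\frac{(q-1)(q-2)(q-3)}{24k^3}>1 .
\end{equation}
Since $m\ge r/3\ge a/3$, we have $q\ge4(k+1)/3$. For $k=1$ we have $q\ge3$, and the left side of \eqref{eq:num} is at least $4/3$. For $k=2$ we have $q\ge4$, and it is at least $33/32$. For $k\ge3$ the three terms are at least
\[
\frac23+\frac1{6k},\qquad\frac8{27}-\frac4{27k},\qquad\frac1{24}\cdot\frac43\cdot\frac{10}9\cdot\frac79>\frac1{27},
\]
and their sum exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constructions $\A_a$ give the lower bound. If $m\ge m_0(r)$, the upper bound follows for all $n\ge r(s+1)$ from Lemma~\ref{lem:easy}(a) and Theorem~\ref{thm:comp}. Only finitely many values of $t$ remain, so we may fix $t$.

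Suppose that the upper bound fails along a sequence with $s\to\infty$ and $n\ge(r+1)s$. Take extremal families, and pass to a subsequence with $s/n\to x\in[0,1/(r+1)]$. Infinitely many of these families are anchored, by Lemma~\ref{lem:easy}(b) if $x=0$ and by Theorem~\ref{thm:criterion} if $x>0$. This contradicts Theorem~\ref{thm:comp}.

Finally, let $t\ge4r/3$ and $r(s+1)\le n<(r+1)s$. Adding isolated vertices changes neither the matching number nor the cliques. So the case just proved and Lemma~\ref{lem:critical} give, for all large $s$,
\[
\ex_r(n,s,t)\le\ex_r((r+1)s,s,t)=\max_ac_a((r+1)s,s,t)=\binom{r(s+1)-1}t=c_r(n,s,t).
\]
This completes the proof.
\end{proof}

\section*{Declaration on the use of AI}
This paper, including its proofs, was written by an AI system. No step relies on a computer calculation.

\end{document}
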